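\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\IEFo}{\mathrm{IEF}1}
\newcommand{\XEFo}{\mathrm{XEF}1}
\newcommand{\EFo}{\mathrm{EF}1}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\fPO}{\mathrm{fPO}}
\newcommand{\calP}{\mathcal{P}}

\title{\bfseries Introspective Envy-Freeness and Efficiency for\\
Indivisible Mixed Manna: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question in fair division is how much fairness an efficient allocation can offer. For
indivisible mixed manna with additive valuations, Barman and Verma~\cite{BV25} proved that some
fractionally Pareto efficient ($\fPO$) allocation is introspectively envy-free up to one item
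($\IEFo$): each agent can remove all of its envy by adding one item to its own bundle or dropping
one from it. Their theorem contains Mahara's $\EFo$ and $\fPO$ theorem for chores~\cite{Mah25}.

We give a short, self-contained proof of the full theorem. We define the roundings of a fractional
allocation so that, for each agent, any two of them are within one item of each other in value. One
application of Kakutani's theorem then gives a fractional allocation whose roundings are all $\IEFo$
and $\fPO$. The proof works on the given instance. It uses no perturbation, auxiliary item,
augmenting algorithm, or sequence of approximating instances.
\end{abstract}

\tableofcontents

\section{Introduction}

Fair division asks for allocations that the agents consider fair and that waste no value. When the
items are divisible, both demands can be met exactly. Envy-free and Pareto efficient allocations
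exist for goods~\cite{Var74}, and also for mixed manna, where values may have either
sign~\cite{BMSY17}.

When the items are indivisible, envy may be unavoidable, and the usual target is envy-freeness up to
one item ($\EFo$). For additive goods, $\EFo$ is compatible with Pareto efficiency
($\PO$)~\cite{CKM19}, and even with fractional Pareto efficiency ($\fPO$)~\cite{BKV18}.
Mahara~\cite{Mah25} proved the same for chores. For mixed manna, however, there are instances in
which no allocation is both $\EFo$ and $\fPO$~\cite[Theorem~4.3]{MS26}.

Barman and Verma~\cite{BV25} recovered a positive result by changing the fairness notion. In an
allocation that is \emph{introspectively envy-free up to one item} ($\IEFo$), each agent envies
nobody after a suitable one-item change to its own bundle. For chores this is exactly $\EFo$. They
proved that $\IEFo$ and $\fPO$ allocations always exist. Their proof passes to a perturbed instance
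with an extra item, finds welfare weights by the Knaster--Kuratowski--Mazurkiewicz (KKM) theorem,
merges $n$ allocations into one by an algorithm on a forest, and lets the perturbation tend to zero.
This paper proves the same theorem from two elementary rounding lemmas and one fixed point.

\subsection{Our Results}

The existence statements below are due to~\cite{BV25}. Our contribution is their proofs.

\begin{itemize}
\item {\bf Main Result.} We give a short proof that every additive mixed-manna instance has an
$\IEFo$ and $\fPO$ allocation (Theorem~\ref{thm:main}). The values are arbitrary real numbers, so
zeros, ties, and items whose sign varies across agents are all allowed. The only result we use
without proof is Kakutani's theorem.

\item The same two lemmas give the companion theorem for \emph{extrospective} envy-freeness
($\XEFo$), and the versions of both theorems for unequal entitlements, which~\cite{BV25} states
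with proofs omitted. These are in the appendices. The main proof does not depend on them.
\end{itemize}

\subsection{Our Techniques}

\noindent{\bf Defining the Roundings First.}
A natural plan is to equalize the agents' weighted values in an efficient fractional allocation and
then round it. This plan loses an item on each side of a comparison, because the envious agent may be
rounded down while the envied agent is rounded up. We therefore fix the rounding rule first and
equalize a different quantity.

Each agent sorts the items by absolute value and counts a good as $+1$ and a chore as $-1$. A
\emph{rounding} of a fractional allocation $x$ preserves the count of every prefix to within less
than one. An agent can then match its value in any rounding of $x$ by changing one item in any other
rounding of $x$. So there is a number $b_i$ such that, in \emph{every} rounding $A$,
\[
\text{value of } A_i \ \le\ b_i \ \le\ \text{value of } A_i \text{ after the best one-item change}.
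\]
If the weighted numbers $w_ib_i$ are equal, the left inequality limits every envied bundle at no
loss, and the right inequality spends the one permitted item. That is $\IEFo$.

\medskip
\noindent{\bf Invoking Kakutani's Theorem.}
The admissible numbers $b_i$ form an interval. Roundings are defined by strict inequalities, so this
interval has a closed graph as a function of $x$. Kakutani's theorem can therefore choose $x$, the
weights $w$, and the numbers $b$ together. The weights stay positive, which gives $\fPO$ directly.
Equalization can fail only for an agent whose weight is far larger than that of some agent attaining
$\max_k w_kb_k$, and we show that such an agent envies nobody. The table compares the two proofs.

\begin{center}
\small
\begin{tabular}{p{0.21\textwidth}p{0.41\textwidth}p{0.28\textwidth}}
\hline
Task & In \cite{BV25} & Here\\
\hline
Ties between agents & Random perturbation, non-degeneracy, and a forest lemma & No separate step\\
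Extreme weights & Auxiliary item and a covering lemma & Case II in Section~\ref{sec:kakutani}\\
Fixed point & KKM theorem & Kakutani's theorem\\
Final allocation & Min-max threshold and an augmenting tree algorithm & Any rounding
(Lemmas~\ref{lem:exist} and~\ref{lem:close})\\
Return to the instance & Transfer lemmas and a limit & Not needed\\
Constants & Four interdependent parameters & One small number\\
\hline
\end{tabular}
\end{center}

\subsection{Additional Related Work}

\noindent{\bf Fixed Points over Welfare Weights.}
Searching for an equilibrium among welfare weights goes back to Negishi~\cite{Neg60}. Igarashi and
Meunier~\cite{IM25} brought the KKM theorem to efficient allocation of indivisible items.
Mahara~\cite{Mah25} and Barman and Verma~\cite{BV25} combined it with the price comparisons
of~\cite{BKV18}. From these works we keep the weights and the aim of a common threshold for all
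agents.

\medskip
\noindent{\bf Rounding along Sorted Prefixes.}
This technique is due to Shmoys and Tardos~\cite{ST93} and to Budish, Che, Kojima, and
Milgrom~\cite{BCKM13}. Lemmas~\ref{lem:exist} and~\ref{lem:close} are signed forms of the
decomposition theorem and the utility guarantee of~\cite{BCKM13}, and we include their proofs.
Freeman, Shah, and Vaish~\cite{FSV20} applied that rounding to a competitive equilibrium for goods,
and obtained $\fPO$ with envy-freeness up to one item on each side. Our signs reflect the known view
of not receiving a chore as receiving a good~\cite{GHLT23}. The step we add is to place the
intervals for the $b_i$ inside the fixed-point map.

\medskip
\noindent{\bf Recent Work.}
The closest argument we know of is that of Cookson, Shah, and Verma~\cite{CSV26} for balanced
allocations. They also combine a fixed point with bundles that interlace in sorted order. They obtain
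the interlacing from a vanishing perturbation of the welfare objective, and then use the KKM theorem,
a max-min choice, and a limit. Shah~\cite{Sha26} shows that finding an $\EFo$ and $\fPO$ allocation
of chores is PPAD-complete, so a fixed-point step is to be expected in our proof. That paper also
reports an addendum to~\cite{CSV26}, and separate work of Shah on $\fPO$ with $\mathrm{IXEF}1$, a
notion combining $\IEFo$ and $\XEFo$. We have not seen those two manuscripts, and our comparison
does not extend to their proofs.

\section{Preliminaries}

\noindent{\bf Fair Division Instance.}
There are agents $[n]=\{1,\dots,n\}$ and items $[m]=\{1,\dots,m\}$. Agent $i$ has a value
$v_i(t)\in\mathbb{R}$ for item $t$, and the value $v_i(S)=\sum_{t\in S}v_i(t)$ for $S\subseteq[m]$.
Scaling all values by a positive constant affects none of the notions below, so we assume that
$|v_i(S)|\le 1$ for all $i$ and $S$.

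\medskip
\noindent{\bf Allocation.}
A \emph{fractional allocation} is a matrix $x\in[0,1]^{n\times m}$ with $\sum_i x_{i,t}=1$ for each
item $t$. It gives agent $i$ the value $v_i(x_i)=\sum_t x_{i,t}v_i(t)$. An \emph{allocation}
$A=(A_1,\dots,A_n)$ is a partition of $[m]$ into possibly empty bundles. We identify it with its
$0/1$ matrix.

\medskip
\noindent{\bf Fairness.}
Let $\triangle$ denote symmetric difference. The best value that agent $i$ can reach from $S$ by
adding or removing at most one item is
\[
v_i^+(S)=\max\{v_i(S\triangle T) : T\subseteq[m],\ |T|\le 1\}.
\]

\begin{definition}[$\IEFo$]
An allocation $A$ is $\IEFo$ if $v_i^+(A_i)\ge v_i(A_j)$ for all agents $i$ and $j$.
\end{definition}

\noindent{\bf Efficiency and Social Welfare.}

\begin{definition}[$\fPO$]
An allocation $A$ is $\fPO$ if no fractional allocation $x$ has $v_i(x_i)\ge v_i(A_i)$ for all $i$
with at least one strict inequality.
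\end{definition}

Given weights $w\in\mathbb{R}^n_{>0}$, a fractional allocation is \emph{$w$-optimal} if it maximizes
$\sum_i w_iv_i(x_i)$. This sum can be maximized item by item, so $x$ is $w$-optimal exactly when
\begin{equation}\label{eq:opt}
x_{i,t}>0 \quad\Longrightarrow\quad w_iv_i(t)=\max_{j} w_jv_j(t).
\end{equation}

\begin{proposition}\label{prop:opt}
A $w$-optimal allocation $A$ is $\fPO$, and $w_iv_i(A_j)\le w_jv_j(A_j)$ for all $i$ and $j$.
\end{proposition}
\begin{proof}
A Pareto improvement would increase the weighted sum. The inequality follows by summing
$w_iv_i(t)\le w_jv_j(t)$ over $t\in A_j$.
\end{proof}

We write $\Delta=\{z\in\mathbb{R}^n_{\ge0}:\sum_i z_i=1\}$ for the simplex.

\section{Main Result: $\IEFo$ and $\fPO$ for Mixed Manna}

\begin{theorem}[\cite{BV25}]\label{thm:main}
For any additive valuations over indivisible mixed manna, some allocation is both $\IEFo$ and $\fPO$.
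\end{theorem}

\paragraph{Proof Structure.}
Section~\ref{sec:round} defines roundings, shows that they exist (Lemma~\ref{lem:exist}), and shows
that any two are within one item in value (Lemma~\ref{lem:close}). Section~\ref{sec:kakutani} finds
a fractional allocation whose roundings all satisfy the theorem.

\section{Rounding Fractional Allocations}\label{sec:round}

\paragraph{Item Signs.}
Set $\sigma_t=-1$ if every agent values item $t$ negatively, and $\sigma_t=+1$ otherwise. Let $\calP$
be the set of fractional allocations $x$ such that
\begin{equation}\label{eq:sign}
x_{i,t}>0\quad\Longrightarrow\quad v_i(t)=\sigma_t\,|v_i(t)|.
\end{equation}
This only forbids giving part of an item to an agent who values it negatively when another agent does
not. It fixes some coordinates to zero, so $\calP$ is compact and convex. By~\eqref{eq:opt}, $\calP$
contains every $w$-optimal fractional allocation, and in particular it is nonempty.

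\paragraph{Prefix Counts.}
For each agent $i$, fix an ordering of the items by nonincreasing $|v_i(t)|$. For $k\in[m]$, let
$c_{i,k}(x)$ be the sum of $\sigma_t x_{i,t}$ over the first $k$ items $t$ in this ordering.

\begin{definition}[Rounding]\label{def:round}
An allocation $A$ is a \emph{rounding} of $x\in\calP$ if, for every agent $i$,
\[
x_{i,t}>0 \ \text{ for all } t\in A_i
\qquad\text{and}\qquad
|c_{i,k}(A)-c_{i,k}(x)|<1 \ \text{ for all } k\in[m].
\]
\end{definition}

\begin{lemma}\label{lem:exist}
Every $x\in\calP$ has a rounding.
\end{lemma}
\begin{proof}
Form a directed graph with a hub $s$, a node for each item, and a node $(i,k)$ for each $i\in[n]$ and
$k\in[m]$. Its arcs carry the following flows, which may be negative:
\begin{itemize}
\item $s\to t$ carries $\sigma_t$;
\item $t\to(i,k)$ carries $\sigma_tx_{i,t}$, where $t$ is the $k$th item in the ordering of agent $i$;
\item $(i,k)\to(i,k+1)$ carries $c_{i,k}(x)$, where $(i,m+1)$ stands for $s$.
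\end{itemize}
Flow is conserved at every node, so no node meets exactly one non-integral arc. Hence, if there are
non-integral arcs, they contain a cycle (ignoring directions). Push flow around this cycle until one
of its arcs first becomes integral, and repeat. We end with an integral circulation in which each arc
carries the floor or the ceiling of its original flow.

The arc $t\to(i,k)$ now carries $\sigma_ta_{i,t}$, where $a_{i,t}\in\{0,1\}$, and $a_{i,t}=0$ whenever
$x_{i,t}=0$. Conservation at $t$ gives $\sum_i a_{i,t}=1$, so $(a_{i,t})$ is an allocation $A$.
Conservation at $(i,1),\dots,(i,k)$ shows that the arc leaving $(i,k)$ carries $c_{i,k}(A)$. Thus
$c_{i,k}(A)$ is the floor or the ceiling of $c_{i,k}(x)$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $A$ and $B$ be roundings of the same $x\in\calP$. For each agent $i$, there is a set
$T\subseteq A_i\triangle B_i$ with $|T|\le1$ and $v_i(B_i)\le v_i(A_i\triangle T)$. In particular,
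$v_i(B_i)\le v_i^+(A_i)$.
\end{lemma}
\begin{proof}
Number the items in the ordering of agent $i$. Write $u_k=|v_i(k)|$ and $u_{m+1}=0$, so that
$u_k\ge u_{k+1}$. Let $d_k=c_{i,k}(B)-c_{i,k}(A)$ and $d_0=0$. Each $d_k$ is an integer less than $2$,
so $d_k\le1$. By~\eqref{eq:sign}, we have $v_i(k)=\sigma_ku_k$ for every $k\in A_i\cup B_i$. Hence,
summing by parts,
\[
v_i(B_i)-v_i(A_i)=\sum_{k=1}^m u_k\,(d_k-d_{k-1})=\sum_{k=1}^m (u_k-u_{k+1})\,d_k .
\]
If all $d_k\le0$, take $T=\emptyset$. Otherwise, let $t$ be the first index with $d_t=1$. The last sum
is then at most $\sum_{k\ge t}(u_k-u_{k+1})=u_t$. Since $d_t>d_{t-1}$, either $t\in B_i\setminus A_i$
and $\sigma_t=+1$, or $t\in A_i\setminus B_i$ and $\sigma_t=-1$. In both cases
$v_i(A_i\triangle\{t\})=v_i(A_i)+u_t$, so $T=\{t\}$ works.
\end{proof}

\section{Applying Kakutani's Theorem}\label{sec:kakutani}

\begin{theorem}[Kakutani~\cite{Kak41}]\label{thm:kakutani}
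Let $D\subseteq\mathbb{R}^d$ be nonempty, compact, and convex. Suppose that $\Phi(y)$ is a nonempty
convex subset of $D$ for each $y\in D$, and that the graph $\{(y,y'):y'\in\Phi(y)\}$ is closed. Then
$y\in\Phi(y)$ for some $y\in D$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\varepsilon\in(0,1)$ smaller than every nonzero number $|v_i(S)|$, where $i\in[n]$ and
$S\subseteq[m]$. For $z\in\Delta$, define the positive weights $w_i(z)=\varepsilon^{\,nz_i}$. Let
$D=\calP\times\Delta\times[-1,1]^n$, and let $\Phi(x,z,b)$ consist of the triples $(x',z',b')\in D$
such that
\begin{enumerate}
\item[(a)] $x'$ is $w(z)$-optimal;
\item[(b)] $z'$ maximizes $\sum_i z'_i\,w_i(z)\,b_i$ over $\Delta$;
\item[(c)] $v_i(A_i)\le b'_i\le v_i^+(A_i)$ for every agent $i$ and every rounding $A$ of $x$.
\end{enumerate}

Conditions (a) and (b) each maximize a linear function over a fixed polytope, with coefficients
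continuous in $(z,b)$. So they define nonempty convex sets and are preserved under limits. Condition
(c) defines a box. By Lemmas~\ref{lem:exist} and~\ref{lem:close}, this box contains the point whose
$i$th coordinate is the maximum of $v_i(B_i)$ over the roundings $B$ of $x$. Condition (c) is also
preserved under limits. Indeed, Definition~\ref{def:round} consists of finitely many strict
inequalities, so if $x^r\to x$, then each rounding of $x$ is a rounding of $x^r$ for all large $r$.

Hence $\Phi$ has a fixed point $(x,z,b)$. Write $w=w(z)$ and $\tau=\max_k w_kb_k$, and let $A$ be any
rounding of $x$. Since $x$ satisfies~\eqref{eq:opt} and $x_{i,t}>0$ for $t\in A_i$, the allocation $A$
is $w$-optimal. By Proposition~\ref{prop:opt} it is $\fPO$, and together with (c) we get
\begin{equation}\label{eq:cap}
w_iv_i(A_j)\ \le\ w_jv_j(A_j)\ \le\ w_jb_j\ \le\ \tau\qquad\text{for all } i,j.
\end{equation}
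By (b), we have $w_kb_k=\tau$ whenever $z_k>0$. Now fix agents $i$ and $j$.

\medskip
\noindent{\it Case {\rm I}: $z_i>0$.}
Then $\tau=w_ib_i\le w_iv_i^+(A_i)$ by (c), so~\eqref{eq:cap} gives $v_i(A_j)\le v_i^+(A_i)$.

\medskip
\noindent{\it Case {\rm II}: $z_i=0$.}
Then $w_i=1$. Some agent $\ell$ has $z_\ell\ge1/n$, and so $w_\ell\le\varepsilon$ and
$\tau=w_\ell b_\ell$. By~\eqref{eq:cap} and Proposition~\ref{prop:opt}, respectively,
\[
v_i(A_j)\le w_\ell b_\ell\le\varepsilon
\qquad\text{and}\qquad
v_i(A_i)\ge w_\ell v_\ell(A_i)\ge-\varepsilon .
\]
The choice of $\varepsilon$ now forces $v_i(A_j)\le 0\le v_i(A_i)\le v_i^+(A_i)$.

\medskip
In both cases $v_i(A_j)\le v_i^+(A_i)$, so $A$ is $\IEFo$.
\end{proof}

\section{Conclusion and Future Work}

The $\IEFo$ and $\fPO$ theorem follows from prefix rounding and one fixed point, provided that the
fixed point equalizes bounds valid for all roundings at once. It would be interesting to know which
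constraints on bundles this argument can accommodate. It does not address the existence of $\EFo$ and
$\PO$ allocations of mixed manna, since it always yields $\fPO$, which is incompatible with
$\EFo$~\cite{MS26}.

\appendix

\section{$\XEFo$ and $\fPO$ for Indivisible Mixed Manna}

In the extrospective notion, the one-item change is made to the envied bundle. We treat arbitrary
entitlements $e_1,\dots,e_n>0$ at once. Equal entitlements give $\XEFo$.

\begin{definition}[Weighted $\XEFo$]
An allocation $A$ is \emph{weighted $\XEFo$} if, for all agents $i$ and $j$, some $T\subseteq[m]$ with
$|T|\le1$ satisfies $v_i(A_j\triangle T)/e_j\le v_i(A_i)/e_i$.
\end{definition}

\begin{theorem}
For any additive valuations and positive entitlements, some allocation is both weighted $\XEFo$ and
$\fPO$.
\end{theorem}
\begin{proof}
Fix $\delta>0$ smaller than every positive number of the form $v_i(S')/e_j-v_i(S)/e_i$. (The offset
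$\delta$ will play the part of the auxiliary items in~\cite{BV25}.) Fix $K>1+2/(\delta\min_k e_k)$.
For $z\in\Delta$ and $S\subseteq[m]$, define
\begin{align*}
w_j&=K^{nz_j}, & p(S)&=\sum_{t\in S}\max_k w_kv_k(t),\\
s_j(S)&=p(S)-w_jv_j(S), & p^-(S)&=\min_{|T|\le1}p(S\triangle T).
\end{align*}
All four are continuous in $z$, and $s_j$ is additive and nonnegative.

Let $A$ and $B$ be roundings of the same $x\in\calP$. Lemma~\ref{lem:close}, with $A$ and $B$
exchanged, gives $T\subseteq A_j\triangle B_j$ with $|T|\le1$ and $v_j(A_j)\le v_j(B_j\triangle T)$.
Since $v_j(A_j\triangle T)+v_j(B_j\triangle T)=v_j(A_j)+v_j(B_j)$, it follows that
$v_j(A_j\triangle T)\le v_j(B_j)$. Also $A_j\triangle T\subseteq A_j\cup B_j$. Therefore, for every $z$,
\begin{equation}\label{eq:xclose}
p^-(A_j)-s_j(A_j)\le w_jv_j(A_j\triangle T)+s_j(A_j\triangle T)-s_j(A_j)
\le w_jv_j(B_j)+s_j(B_j)=p(B_j).
\end{equation}

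Let $L$ bound $|p(S)|$ over all $S$ and $z$. On $\calP\times\Delta\times[-L,L]^n$, define $\Phi(x,z,b)$
by the following conditions, with $w$, $p$, $p^-$, and $s_j$ evaluated at $z$:
\begin{enumerate}
\item[(a)] $x'$ is $w$-optimal;
\item[(b)] $z'$ minimizes $\sum_j z'_j\,(b_j/e_j+\delta w_j)$ over $\Delta$;
\item[(c)] $p^-(A_j)-s_j(A_j)\le b'_j\le p(A_j)$ for every agent $j$ and every rounding $A$ of $x$.
\end{enumerate}
By~\eqref{eq:xclose}, condition (c) holds when $b'_j$ is the minimum of $p(B_j)$ over the roundings $B$
of $x$. The other hypotheses of Theorem~\ref{thm:kakutani} hold as in Section~\ref{sec:kakutani}. Take
a fixed point $(x,z,b)$ and a rounding $A$ of $x$. Then $A$ is $w$-optimal, so it is $\fPO$ and
$s_j(A_j)=0$ for all $j$. Thus $p^-(A_j)\le b_j\le w_jv_j(A_j)$.

Suppose that $z_i=0$ for some $i$. Then $w_i=1$, so $b_i\le1$ and $p(S)\ge v_i(S)\ge-1$ for all $S$. An
agent $h$ with $z_h\ge1/n$ has $w_h\ge K$ and $b_h\ge p^-(A_h)\ge-1$. By the choice of $K$, this gives
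$b_h/e_h+\delta w_h>b_i/e_i+\delta w_i$, contrary to (b). So every $z_i$ is positive, and by (b) the
numbers $b_j/e_j+\delta w_j$ are all equal. Given $i$ and $j$, choose $T$ attaining $p^-(A_j)$. Then
\[
\frac{w_iv_i(A_j\triangle T)}{e_j}\le\frac{p^-(A_j)}{e_j}<\frac{b_j}{e_j}+\delta w_j
=\frac{b_i}{e_i}+\delta w_i\le w_i\Big(\frac{v_i(A_i)}{e_i}+\delta\Big).
\]
Dividing by $w_i$ and using the choice of $\delta$, we get $v_i(A_j\triangle T)/e_j\le v_i(A_i)/e_i$.
\end{proof}

\section{Weighted $\IEFo$ and $\fPO$ Allocations}

\begin{definition}[Weighted $\IEFo$]
Given entitlements $e_1,\dots,e_n>0$, an allocation $A$ is \emph{weighted $\IEFo$} if
$v_i^+(A_i)/e_i\ge v_i(A_j)/e_j$ for all agents $i$ and $j$.
\end{definition}

\begin{theorem}
For any additive valuations and positive entitlements, some allocation is both weighted $\IEFo$ and
$\fPO$.
\end{theorem}
\begin{proof}
Let $\rho=\max_{j,k}e_j/e_k$, and choose $\varepsilon\in(0,1)$ with $\rho\varepsilon$ smaller than every
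nonzero $|v_i(S)|$. Use the map $\Phi$ of Section~\ref{sec:kakutani}, with $b_i/e_i$ in place of $b_i$
in (b). Take a fixed point $(x,z,b)$ and a rounding $A$ of $x$, which is $\fPO$ as before. With
$\tau=\max_k w_kb_k/e_k$, inequality~\eqref{eq:cap} becomes $w_iv_i(A_j)/e_j\le\tau$.

If $z_i>0$, then $\tau=w_ib_i/e_i\le w_iv_i^+(A_i)/e_i$, as required. If $z_i=0$, take $\ell$ as in
Case~II. Then $v_i(A_j)\le(e_j/e_\ell)\,w_\ell b_\ell\le\rho\varepsilon$ and $v_i(A_i)\ge-\varepsilon$.
Hence $v_i(A_j)/e_j\le0\le v_i^+(A_i)/e_i$.
\end{proof}

\end{document}
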